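\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tw}{Tw}

\title[Coxeter codes beyond the minimum distance]{Coxeter codes beyond the minimum distance: Low weights and automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coxeter codes extend the Reed--Muller family from $\ZZ_2^m$ to arbitrary finite Coxeter groups. Their minimum distance $d$ was recently found by Barg, Gashi, and Xu. We find the second weight of every Coxeter code: it is attained by a standard coset or by a sum of two standard cosets. We also describe all codewords of weight less than $4d/3$, where the constant is optimal, and we determine the automorphism group of every Coxeter code.
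\end{abstract}

\maketitle

\section{Low Weights and Symmetries of Coxeter Codes}

Much more is known about the Reed--Muller (RM) code $RM(r,m)$ than its distance $d=2^{m-r}$. For $2\le r\le m-2$, its lightest words are affine flats, its second weight is $3d/2$, and its automorphism group is the affine group \cite{BS69,KT70,MS77}. We prove counterparts of these facts for the codes introduced by Coble and Barg \cite{CB25}.

Let $(W,S)$ be a finite Coxeter system of rank $m$, and let $W_J$ be the subgroup generated by $J\subseteq S$. A coset $wW_J$ is a \emph{standard coset} of \emph{rank} $|J|$. We identify subsets of $W$ with their indicator functions over $\FF=\FF_2$, so that $|U|$ is the Hamming weight of $U$.

\begin{definition}[\cite{CB25}]
The \emph{Coxeter code} $C(r)=C_W(r)$ of order $r$ is the span of the standard cosets of rank $k:=m-r$.
\end{definition}

Coble and Barg proved that the distance of $C(r)$ is at least $2^k$, with equality for $r\ge\lfloor m/2\rfloor$. They conjectured that it always equals
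\[
d=d_k:=\min_{|J|=k}|W_J| .
\]
Barg, Gashi, and Xu \cite{BGX26} proved this conjecture and gave a majority-logic decoder. To our knowledge, the weights after $d$ have not been studied.

Some weights are easy to exhibit: those of a standard coset, of two disjoint cosets, and of a sum $W_J+W_{J'}$. Let $d^*$ be the smallest number \emph{greater than} $d$ among
\begin{equation}\label{eq:dstar}
2d,\qquad |W_J|,\qquad |W_J|+|W_{J'}|-2|W_{J\cap J'}|\qquad(|J|=|J'|=k).
\end{equation}

\begin{theorem}[\textsc{Second weight}]\label{thm:second}
For every finite Coxeter system and $1\le r\le m-1$, the smallest weight of $C_W(r)$ greater than $d$ is $d^*$.
\end{theorem}

To describe the light codewords we use the Coxeter diagram, in which two generators (\emph{nodes}) are adjacent if they do not commute. The terms \emph{component}, \emph{isolated}, and \emph{leaf} refer to this graph or its induced subgraphs. Let $\alpha$ be the largest number of pairwise commuting generators.

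\begin{definition}
Let $K\subseteq S$ have components $K_1,\dots,K_c$. Consider a product $wB_1\cdots B_c$ with $w\in W$ and $B_i\subseteq W_{K_i}$.
\begin{itemize}
\item It is a \emph{cube} if every $B_i$ has two elements. A cube is a copy of $\FF^c$, and its $k$-dimensional affine subspaces are called \emph{$k$-flats}.
\item It is a \emph{box} if $B_i=W_{K_i}$ for all $i$, except that for some two-node components $B_i$ may be any two-element set. Deleting one node from each of these exceptional components gives a \emph{type} $J$ of the box. The box has \emph{rank} $|J|$ and weight $|W_J|$.
\end{itemize}
\end{definition}

\begin{theorem}[\textsc{Low-weight codewords}]\label{thm:low}
Let $1\le k=m-r\le m$.
\begin{enumerate}
\item[(a)] If $k\le\alpha$, the nonzero words of $C_W(r)$ of weight less than $3d/2$ are exactly the $k$-flats.
\item[(b)] If $k\ge\alpha$, the nonzero words of $C_W(r)$ of weight less than $4d/3$ are exactly the boxes of rank $k$ and weight less than $4d/3$.
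\end{enumerate}
\end{theorem}

Neither constant can be increased (Section~\ref{sec:examples}). The range in (b) can contain many different weights, for instance for type $A_m$ with $r$ fixed and $m$ large.

Coble and Barg also asked what replaces the affine group, and found by computer that $|\Aut C_{A_3}(1)|=3\cdot2^{16}$. Left translations and the group $\Aut(W,S)$ of diagram automorphisms preserve all the codes. Leaves supply further symmetries.

\begin{definition}
Let $W$ be irreducible of rank at least $3$, and let $p$ be a leaf with neighbor $t(p)$. A \emph{twist at $p$} is a map $w\mapsto wp^{h(w)}$, where $h\colon W\to\{0,1\}$ is constant on the left cosets of $W_{S\sm t(p)}$. The group generated by all twists is denoted by $\Tw(W)$.
\end{definition}

\begin{theorem}[\textsc{Automorphisms}]\label{thm:aut}
For $1\le r\le m-2$ we have $\Aut C_W(r)=\Aut C_W(1)$. If $W$ is irreducible, this group is
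\[
G(W):=\Tw(W)\rtimes\big(W\rtimes\Aut(W,S)\big),
\]
and $\Tw(W)$ is an elementary abelian $2$-group of rank $\sum_{p\text{ leaf}}[W:W_{S\sm t(p)}]$.

In general, write $W=W'\times\ZZ_2^a$ with $W'=\prod_iW_i^{e_i}$, where the $W_i$ are pairwise non-isomorphic irreducible systems of rank at least $2$. Put $G(W_i)=\Sym(W_i)$ if $W_i$ has rank $2$. Then
\[
\Aut C_W(r)\cong C_{W'}(1)^a\rtimes\Big(GL(a,2)\times\prod_iG(W_i)\wr\Sym(e_i)\Big).
\]
\end{theorem}

For trivial $W'$ this is the affine group. For the remaining orders $r$, every permutation is an automorphism.

Theorems \ref{thm:second} and \ref{thm:low} are proved in Section~\ref{sec:low}, and Theorem~\ref{thm:aut} in Section~\ref{sec:aut}. We borrow from \cite{BGX26} the projection of $W$ onto a standard subgroup of rank $k$. The main new step is to project onto the subgroups of rank $k+1$, where a codeword becomes a first-order word, and to reconstruct the codeword from these images.

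\section{Preliminaries on Stars and Projections}

We use \cite{AB08,BB05} for standard facts on Coxeter groups. In particular, $W_I\cap W_J=W_{I\cap J}$. The diagram is a forest of maximum degree at most $3$, and the edges at a node of degree $3$ have label $3$. If $p,q\in J$ are adjacent, then $[W_J:W_{J\sm p}]\ge[W_{\{p,q\}}:W_{\{q\}}]\ge3$. Thus
\begin{equation}\label{eq:index}
[W_J:W_{J\sm p}]=2\ \text{ if $p$ is isolated in $J$},\qquad [W_J:W_{J\sm p}]\ge3\ \text{ otherwise}.
\end{equation}
Consequently $d_{k+1}\ge2d_k$ for $k<m$, and
\begin{equation}\label{eq:three}
d_{k+1}\ge3d_k\qquad(\alpha\le k<m).
\end{equation}

Products of functions are pointwise, and the product of two spaces is the span of the products of their elements. We say that $U$ is \emph{even} or \emph{odd on} $R$ according to the parity of $|U\cap R|$. The following facts are proved in \cite{CB25}.
\begin{itemize}
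\item The codes are nested, $C(r)^\perp=C(m-r-1)$, and $C(a)C(b)\subseteq C(a+b)$.
\item Let $D(w)$ be the right descent set of $w$. The cosets $E_w=wW_{S\sm D(w)}$ with $|D(w)|\le r$ form a basis of $C(r)$.
\end{itemize}

A left coset of $W_{S\sm I}$ is called an \emph{$I$-star}, or an \emph{$s$-star} if $I=\{s\}$. Let $F_I$ be the space of functions constant on $I$-stars. An $I$-star is the intersection of the $s$-stars, $s\in I$, that contain it, so $C(r)=C(1)^r$.

Write $Z_k=Z_k(W):=C(m-k)$. By duality, $U\in Z_k$ if and only if $U$ is even on all $I$-stars with $|I|<k$. A nonempty trace of an $I$-star on $W_K$ is an $(I\cap K)$-star of $W_K$. Hence $C_W(r)$ restricts onto $C_{W_K}(r)$, and a subset of $W_K$ lies in $Z_k(W)$ if and only if it lies in $Z_k(W_K)$. The same holds for cosets of $W_K$.

Let $w\star s$ be the longer of $w$ and $ws$. This rule extends to the Demazure product, which makes $W$ a monoid presented by the braid relations and $s\star s=s$. Deleting the letters outside $J$ respects these relations, so it defines a monoid homomorphism $\beta_J\colon W\to W_J$. This is the parabolic Bruhat projection of \cite{BGX26}. It is the identity on $W_J$, and $\beta_I\beta_J=\beta_I$ for $I\subseteq J$. One of $w,ws$ is obtained from the other by applying $\star s$, and the relations do not change the set of letters in a word. Therefore:
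\begin{enumerate}
\item[(P1)] $\beta_J$ maps each left coset of $W_I$ into a left coset of $W_{I\cap J}$.
\item[(P2)] For $s\in J$, we have $\beta_J(w)\in W_{J\sm s}$ if and only if $w\in W_{S\sm s}$.
\end{enumerate}

Put $\beta^x_J(w)=\beta_J(x^{-1}w)$. The \emph{push-forward} of $U$ under this map is the set of elements of $W_J$ on whose fibers $U$ is odd. By (P1), the preimage of an $I$-star of $W_J$ is a union of $I$-stars of $W$. So push-forward maps $Z_k(W)$ to $Z_k(W_J)$, and it does not increase weight. The next lemma is the core of the proof in \cite{BGX26}.

\begin{lemma}\label{lem:fibers}
Suppose that $U$ is odd on the $J$-star containing $x$ and even on all $I$-stars with $I\subsetneq J$. Then $U$ is odd on every fiber of $\beta_J^x$. In particular, $|U|\ge|W_J|$.
\end{lemma}
\begin{proof}
By (P2), the fiber of $1$ is the given star. For $s\in J$, the fibers of $u$ and $us$ together form a union of $(J\sm s)$-stars, so $U$ has the same parity on both.
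\end{proof}

A $k$-set $J$ is \emph{active} for $U\in Z_k$ if $U$ is odd on some $J$-star. Lemma~\ref{lem:fibers} then applies. A word without active sets lies in $Z_{k+1}$. Downward induction on $k$ now shows that $Z_k$ has distance $d_k$, and that every nonzero word of weight less than $2d_k$ has an active set.

\begin{lemma}\label{lem:basis}
Let $U=\sum_{w\in A}E_w$, and let $J$ be minimal under inclusion among the sets $S\sm D(w)$, $w\in A$. Then $U$ and $J$ satisfy the hypothesis of Lemma~\ref{lem:fibers} for some $x$.
\end{lemma}
\begin{proof}
A coset of $W_{J'}$ is even on every $I$-star unless $J'\subseteq I$. So $U$ is even on the $I$-stars with $I\subsetneq J$, and on $J$-stars only the terms with $S\sm D(w)=J$ matter. Let $x$ be a shortest such $w\in A$. It is the unique longest element of the $J$-star $xW_{D(x)}$, while $w$ is the unique shortest element of $E_w$. Hence this star meets $E_x$ in $\{x\}$ and misses the other terms that matter.
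\end{proof}

\section{First-Order Codes}\label{sec:first}

In this section $k=m-1\ge1$. Put
\[
n_p=|W_{S\sm p}|,\qquad n_{pq}=|W_{S\sm\{p,q\}}|,\qquad \sigma(p,q)=n_p+n_q-2n_{pq}.
\]
By \eqref{eq:index},
\begin{equation}\label{eq:sigma}
\sigma(p,q)\ge n_p+n_q/3\quad\text{unless $p$ is isolated in $S\sm q$}.
\end{equation}

Every $f\in C(1)$ can be written as $\sum_pf_p$ with $f_p\in F_p$. Since $f(w)+f(wp)=f_p(w)+f_p(wp)$, each $f_p$ is unique up to a constant. Call $p$ \emph{essential} if $f_p$ is not constant. This says that $S\sm p$ is active, so both $f$ and $1+f$ then have weight at least $n_p$.

Let $\Gamma_p$ be the graph on the $p$-stars in which $wW_{S\sm p}$ is joined to $wpW_{S\sm p}$ for all $w$. It is connected, and $W$ is transitive on its vertices and on its edges. Let $N[p]$ consist of $p$ and its neighbors in the diagram. Part (ii) below is a form of a theorem of Xu and Xu \cite{XX02}; we include the standard proof by atoms.

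\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[(i)] The degree of $\Gamma_p$ is $\delta_p=[W_{S\sm p}:W_{S\sm N[p]}]$. It is at least $3$ if the component of $p$ has at least three nodes.
\item[(ii)] If a vertex set of $\Gamma_p$ and its complement both have at least two elements, then at least $2\delta_p-2$ edges join them.
\item[(iii)] If $p\neq q$ lie in one component and $n_p=n_q=d$, then $p$ and $q$ are adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The neighbors of the vertex $W_{S\sm p}$ form one orbit of $W_{S\sm p}$. An element $a$ of this group fixes $pW_{S\sm p}$ if and only if $pa=a'p$ for some $a'\in W_{S\sm p}$. This holds for $a\in W_{S\sm N[p]}$. It fails if $a$ involves a neighbor $q$ of $p$, because $\beta_{\{p,q\}}$ then sends $pa$ to $pq$ and $a'p$ to $p$ or $qp$. This gives the formula. If $p$ has two neighbors, the index is at least $4$. If it has one, apply \eqref{eq:index}.

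(ii) Let $\partial A$ be the number of edges leaving $A$. Let $\lambda$ be its minimum over the sets in question, and suppose that $\lambda<2\delta_p-2$. Call a minimizer of least size an atom. An atom contains at most half of the vertices, has at least three of them, and contains an edge.

Let $A\ne A'$ be atoms that intersect. If $|A\cap A'|\ge2$, then $\partial(A\cap A')+\partial(A\cup A')\le2\lambda$ shows that $A\cap A'$ is a smaller minimizer. If $|A\cap A'|=1$, then $\partial(A\sm A')+\partial(A'\sm A)\le2\lambda$ shows the same for $A\sm A'$. So atoms are pairwise disjoint. By edge-transitivity every edge lies inside an atom, contrary to connectedness.

(iii) Let $s,t,u$ be consecutive nodes of a path in the diagram. The graph $\Gamma_t$ of the system $W_{S\sm s}$ has $n_s/n_{st}$ vertices. By (i), its degree is at least
\[
[W_{S\sm\{s,t\}}:W_{S\sm\{s,t,u\}}]=n_t/n_{tu},
\]
where the equality holds because $s$ and $u$ lie in different components of $S\sm t$. Thus $n_s/n_{st}>n_t/n_{tu}$, and symmetrically $n_u/n_{tu}>n_t/n_{st}$. Multiplying gives $n_sn_u>n_t^2$. So an interior node $t$ of the path from $p$ to $q$ would have $n_t<d$.
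\end{proof}

\begin{lemma}\label{lem:bounds}
Let $p$ be essential for $f\in C(1)$.
\begin{enumerate}
\item[(i)] If a node $q$ in another component is essential, then $|f|\ge\sigma(p,q)$.
\item[(ii)] If $f_p$ is a single $p$-star $R$ up to a constant, then $|f\cap(R\cup Rp)|=n_p$, and $|f|\ge\sigma(p,q)$ for every essential $q\ne p$.
\item[(iii)] If $f_p$ is not of this form, then $|f|\ge(2-2/\delta_p)n_p=2n_p-2|W_{S\sm N[p]}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $W=W'\times W''$ with $p\in W'$ and $q\in W''$, and split $f=f'+f''$ accordingly. The mean of $(-1)^f$ is the product of the means of $(-1)^{f'}$ and $(-1)^{f''}$. Hence
\[
1-2|f|/|W|\le(1-2n_p/|W|)(1-2n_q/|W|).
\]
Since $n_{pq}=n_pn_q/|W|$, this is the claim.

(ii) The set $X=R\cup Rp$ consists of $n_p$ pairs $\{w,wp\}$, and $f$ contains one point of each. Let $J=S\sm q$, and choose $x$ such that $f$ is odd on all fibers of $\beta_J^x$. By (P1), $\beta_J^x(X)\subseteq R'\cup R'p$ for some coset $R'$ of $W_{J\sm p}$. So at least $n_q-2n_{pq}$ fibers miss $X$, and each contains a point of $f$.

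(iii) Each edge of $\Gamma_p$ comes from $n_p/\delta_p$ pairs $\{w,wp\}$. If $f_p$ differs at the two ends of the edge, then each of these pairs contains a point of $f$. Now apply Lemma~\ref{lem:graph}(ii).
\end{proof}

\begin{proposition}\label{prop:first}
If $W$ is not abelian, every nonzero $f\in C(1)$ with $|f|<\max(4d/3,d^*)$ is a box of rank $m-1$.
\end{proposition}
\begin{proof}
We have $d\le|W|/3$ and $|f|<2d$, so $f$ is not constant. An essential node $p$ has $n_p\le|f|$, so either $n_p<4d/3$ or $n_p=d$. It is therefore not isolated, which would give $n_p=|W|/2$. Nor is it a leaf in a component with at least three nodes, since its neighbor $t$ would have $n_t\le2n_p/3$ by \eqref{eq:index}.

If there is only one essential node, then $f$ is a disjoint union of stars. If the essential nodes form a two-node component, then $f$ is the product of an even subset of this dihedral factor with the other factors. In both cases $f$ is a disjoint union of boxes of weight at least $d$, so it is a single box.

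Otherwise there are essential nodes $p\ne q$ that do not form a component. Then $p$ is not isolated in $S\sm q$, so $\sigma(p,q)\ge4d/3$ by \eqref{eq:sigma}. Since $\sigma(p,q)$ occurs in \eqref{eq:dstar}, also $\sigma(p,q)\ge d^*$. Thus $|f|<\sigma(p,q)$.

By Lemma~\ref{lem:bounds}, $p$ and $q$ lie in one component, which has at least three nodes, and part (iii) of that lemma applies. As $\delta_p\ge3$, we get $|f|\ge4d/3$, and so $|f|<d^*$. This forces $n_p=n_q=d$, so $q\in N[p]$ by Lemma~\ref{lem:graph}(iii). But then Lemma~\ref{lem:bounds}(iii) gives $|f|\ge2d-2n_{pq}=\sigma(p,q)$, a contradiction.
\end{proof}

\section{Codewords of Low Weight}\label{sec:low}

Flats and boxes are codewords. Indeed, an $s$-star restricts to an affine function on a cube, so a $k$-flat is orthogonal to $C(1)^{k-1}$. A two-element subset of a dihedral group is a sum of standard cosets of rank $1$, so a box of rank $k$ is a sum of standard cosets of rank $k$.

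\subsection{Codes of high order}
We use two classical facts: the words of weight $2^k$ in $RM(n-k,n)$ are the $k$-dimensional affine subspaces \cite[Ch.~13]{MS77}, and no weight lies strictly between $2^k$ and $\frac32\cdot2^k$ \cite{BS69,KT70}.

\begin{proof}[Proof of Theorem~\ref{thm:low}(a)]
Here $d=2^k$. Let $n$ be the total number of $s$-stars, $s\in S$, and embed $W$ in $\FF^n$ using their indicators as coordinates. Polynomials of degree less than $k$ restrict to words of $C(k-1)$, so $Z_k\subseteq RM(n-k,n)$. A nonzero $U\in Z_k$ of weight less than $3d/2$ is therefore a $k$-dimensional affine subspace of $\FF^n$.

For each $s$, it follows that $U$ either lies in one $s$-star or is split by two $s$-stars into parallel hyperplanes. Let $K$ be the set of nodes of the second kind. Then $U$ lies in a coset $wW_K$.

Suppose that adjacent nodes $s,t\in K$ split $U$ differently. Then $U$ contains an affine plane whose points lie in four different $\{s,t\}$-stars. This plane is a word of $Z_2$ of weight $4$ with active set $\{s,t\}$, although $|W_{\{s,t\}}|\ge6$. So all nodes of a component $K_i$ of $K$ split $U$ in the same way.

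The $W_{K_i}$-coordinate of a point of $wW_K$ is determined by its $s$-stars, $s\in K_i$. Hence this coordinate takes two values on $U$ and is an affine function on $U$. Thus $U$ is an affine subspace of a cube.
\end{proof}

\subsection{Codes of low order}
Let $\alpha\le k<m$, and let $J$ be a $k$-set. A \emph{swap} of $J$ is a pair $(q,p)$ with $q\in J$ and $p\notin J$ such that $\{p,q\}$ is a component of $J\cup p$. The set $(J\sm q)\cup p$ then generates a subgroup of the same order as $W_J$.

\begin{lemma}\label{lem:swap}
Let $|W_J|<3d/2$, and let $(q,p)\ne(q',p')$ be swaps of $J$. Then $p\ne p'$ and $q\ne q'$. If $|W_J|=d$, then moreover $d^*\le3d/2$.
\end{lemma}
\begin{proof}
The node $p$ determines $q$, so $p\ne p'$. If $q=q'$, then $p$ and $p'$ commute, because the diagram is a forest. The $(k+1)$-set $(J\sm q)\cup\{p,p'\}$ then generates a group of order $2|W_J|<3d$, contrary to \eqref{eq:three}. For the last claim, apply \eqref{eq:dstar} to $(J\sm q)\cup p$ and $(J\sm q')\cup p'$, whose intersection generates a group of order $d/4$.
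\end{proof}

\begin{proposition}\label{prop:approx}
Let $\alpha\le k<m$, and let $U\in Z_k$ satisfy $0<|U|<\max(4d/3,d^*)$. Then there is a box $B$ of rank $k$ with
\[
|B|\le|U|\qquad\text{and}\qquad|U+B|\le2(|U|-|B|).
\]
\end{proposition}
\begin{proof}
Let $J$ be active. If $|U|<d^*$, then $|W_J|=d$. In any case $|W_J|<3d/2$.

Since $|U|<3|W_J|$, some fiber in Lemma~\ref{lem:fibers} contains exactly one point of $U$. This point is alone in its $J$-star, and after a left translation we may assume that it is $1$. Then $U$ is odd on all fibers of $\beta_J$. Call $y\in U$ \emph{lonely} if it is the only point of $U$ in its fiber. The other fibers contain at least three points each, so there are at least $(3|W_J|-|U|)/2$ lonely points. It therefore suffices to find a box of type $J$ that contains all lonely points.

\emph{Step 1: projections.} For $p\notin J$, let $f^p$ be the push-forward of $U$ under $\beta_{J\cup p}$. It is a first-order word for $W_{J\cup p}$, a group that is not abelian because $k\ge\alpha$. The fibers of $1$ and $p$ together form the $J$-star of $1$, so $1\in f^p$ and $p\notin f^p$.

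Proposition~\ref{prop:first} applies to $f^p$. Indeed, the value of $d$ for $W_{J\cup p}$ is at least that for $W$, and when $|W_J|=d$ the same is true of $d^*$. So either $f^p=W_J$, or there is a swap $(q_p,p)$ with
\[
f^p=\{1,b_p\}\,W_{J\sm q_p},
\]
where $b_p\in W_{\{p,q_p\}}$ involves both generators. Let $L$ be the set of nodes $p$ of the second kind. By Lemma~\ref{lem:swap}, the nodes $q_p$ are distinct.

If $y$ is lonely, then $\beta_{J\cup p}(y)\in f^p$ for every $p\notin J$. By (P2), this gives
\begin{equation}\label{eq:lonely}
y\in W_{J\cup L},\qquad\beta_{\{p,q_p\}}(y)\in\{1,b_p\}\quad(p\in L).
\end{equation}

\emph{Step 2: no two nodes of $L$ are adjacent.} Suppose that $p,p'\in L$ are adjacent, and put $q=q_p$, $q'=q_{p'}$, and $I=J\sm\{q,q'\}$. For $u\in W_I$, the set $U_u=U\cap\beta_I^{-1}(u)$ lies in $Z_kC(k-2)\subseteq Z_2$. It consists of the points of $U$ in the four fibers of $\beta_J$ over $u$, $uq$, $uq'$, and $uqq'$, so its weight is even and at least $4$.

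If the weight is $4$, all four points are lonely. By \eqref{eq:lonely} and (P2), only the point over $u$ lies in $W_{S\sm\{p,p'\}}$. Then $\{p,p'\}$ is active for $U_u$, which is impossible since $|W_{\{p,p'\}}|\ge6$.

Hence $|U_u|\ge6$ for all $u$, and $|U|\ge3|W_J|/2$. This excludes $|U|<4d/3$, and by Lemma~\ref{lem:swap} it also excludes $|U|<d^*$.

\emph{Step 3: the box.} The sets $\{p,q_p\}$, $p\in L$, are now known to be components of $J\cup L$. On $W_{J\cup L}$ the maps $\beta_{\{p,q_p\}}$ are thus coordinate projections. By \eqref{eq:lonely}, every lonely point lies in the box
\[
B=W_{J\sm\{q_p\,:\,p\in L\}}\prod_{p\in L}\{1,b_p\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(b)]
For $k=m$ the only nonzero word is $W$. For $k<m$, Proposition~\ref{prop:approx} gives a box $B$ with $|U+B|<2d/3$, so $U=B$.
\end{proof}

\subsection{The second weight}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
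The number $d^*$ is a weight of the code, so we must show that no weight lies strictly between $d$ and $d^*$.

\emph{Case $k<\alpha$.} If $k=1$, the code is the even-weight code. If $k=m-1$, then $W$ is abelian and the code is $RM(1,m)$. In both cases the second weight is $2d$.

Otherwise, by Theorem~\ref{thm:low}(a), it suffices to find $3d/2$ in \eqref{eq:dstar}. Take a set $I$ of $k+1\ge3$ commuting generators and a node $p\notin I$. If $p$ has at most two neighbors in $I$, choose distinct $q,q',s\in I$ such that these neighbors are among $q,q'$. Then $(I\sm\{q,q'\})\cup p$ and $I\sm s$ are commuting $k$-sets with $k-2$ common nodes, and they give $3d/2$. If $p$ has three neighbors in $I$ and $q$ is one of them, then $\{p,q\}\cup(I\sm N[p])$ is a $k$-set generating a group of order $6\cdot2^{k-2}=3d/2$.

\emph{Case $k\ge\alpha$.} Let $U$ have the least weight greater than $d$, and suppose that $|U|<d^*$. The box $B$ of Proposition~\ref{prop:approx} has weight $d$, and
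\[
0<|U+B|\le2(|U|-d)<|U|.
\]
So $B'=U+B$ has weight $d$, and it is a box by Theorem~\ref{thm:low}(b). The same inequalities give $d^*>|U|\ge3d/2$. By Lemma~\ref{lem:swap}, every $k$-set generating a group of order $d$ has at most one swap. In particular, each of $B,B'$ has at most one exceptional component.

Choose a type $J'$ of $B'$ that is active for $B'$. (In an exceptional component, keep a node $s$ whose stars separate the two chosen elements.) Then some $\beta=\beta^x_{J'}$ is injective on $B'$, so $|B\cap B'|\le|\beta(B)|$. We claim that $B$ has a type $J$ with
\begin{equation}\label{eq:overlap}
|\beta(B)|\le|W_{J\cap J'}|.
\end{equation}
This is immediate from (P1) if $B$ has no exceptional component, or if that component misses $J'$. Otherwise choose $J$ to contain a node $q\in J'$ of the exceptional component. Then $B$ is a union of two cosets of $W_{J\sm q}$, and (P1) gives $|\beta(B)|\le2|W_{(J\sm q)\cap J'}|=|W_{J\cap J'}|$.

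If $|W_{J\cap J'}|<d/2$, then \eqref{eq:overlap} yields $|U|\ge2d-2|W_{J\cap J'}|\ge d^*$, a contradiction.

Otherwise, by \eqref{eq:index}, either $J'=J$, or $J'=(J\sm q)\cup p$ with $q$ isolated in $J$ and $p$ isolated in $J'$. In the latter case $p$ and $q$ are adjacent by \eqref{eq:three}, so $(q,p)$ is a swap. If $J$ has no swap, then $B$ and $B'$ are cosets of $W_J$. If $J$ has a swap $(q,p)$, then each of $B,B'$ is a union of two cosets of $W_{J\sm q}$. Either way $|U|=|B+B'|$ is a multiple of $d$, contrary to $d<|U|<2d$.
\end{proof}

\section{Automorphism Groups}\label{sec:aut}

\subsection{Tight words}
Words of minimum weight may see only a small part of the code, so we work with a larger invariant class. Call $U\in Z_k$ \emph{tight} if $|U|=|W_J|$ for some active $J$. Every standard coset of rank $k$ is tight. Part (i) below identifies tight words as the analog of the relevant cycles of a graph \cite{Vis97}.

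\begin{lemma}\label{lem:tight}
\begin{enumerate}
\item[(i)] A nonzero word of $Z_k$ is tight if and only if it is not a sum of lighter words of $Z_k$. Hence code equivalences preserve tightness, and a tight word contains no other nonzero codeword.
\item[(ii)] If $U$ is tight and $k\ge2$, then the words of $Z_{k-1}$ contained in $U$ are the sets $U\cap f$ with $f\in C(1)$.
\item[(iii)] If $U$ is tight, $k\ge2$, and $y\notin U$, then some $f\in C(1)$ vanishes on $U$ but not at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A set $J$ that is active for a sum is active for one of its terms, and that term has weight at least $|W_J|$. This proves one direction.

Conversely, suppose that $U=\sum_{w\in A}E_w$ is not tight. For $w\in A$, choose $J\subseteq S\sm D(w)$ as in Lemma~\ref{lem:basis}, and a $k$-set $J'\subseteq J$. Then $E_w$ is a union of cosets of $W_{J'}$, and $|W_{J'}|\le|W_J|\le|U|$. Equality throughout would make $U$ tight.

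(ii) Some $\beta=\beta^x_J$ with $|J|=k$ maps $U$ bijectively onto $W_J$. Every set $U\cap f$ with $f\in C(1)$ lies in $Z_{k-1}$. Conversely, a word of $Z_{k-1}$ inside $U$ pushes forward to some $h\in Z_{k-1}(W_J)=C_{W_J}(1)$. It therefore equals $U\cap(h\circ\beta)$, and $h\circ\beta\in C(1)$.

(iii) Let $y'\in U$ satisfy $\beta(y')=\beta(y)$, and choose $g\in C(1)$ with $g(y)\ne g(y')$. By the proof of (ii), $g$ agrees on $U$ with some $h\circ\beta\in C(1)$. Take $f=g+h\circ\beta$.
\end{proof}

\subsection{Reduction to order one}
Let $1\le r\le m-2$. Since $C(r)=C(1)^r$, we have $\Aut C(1)\subseteq\Aut C(r)$. For the converse, let $\phi\in\Aut C(r)$ and reset $k:=\min(r+1,m-r)$. By duality, $\phi$ preserves $Z_k$ and $C(k-1)$. There is nothing to prove if $k=2$, so assume that $k\ge3$. Then $m\ge5$ and $k\le m-2$.

Put $V=\phi^{-1}(C(1))$, so that $V^{k-1}=C(k-1)$. We must show that $V=C(1)$.

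\begin{lemma}\label{lem:local}
Let $Y$ be a coset of $W_K$, where $|K|=k+1$ and $K$ has an isolated node $s$. Then $V|_Y=C(1)|_Y$.
\end{lemma}
\begin{proof}
Let $M=C(1)|_Y$. Extended by zero, $M$ is the space of words of $Z_k$ contained in $Y$. Its dual inside $\FF^Y$ is $M^{k-1}$.

For $c\in M$, the function $c(w)+c(ws)$ is constant on $Y$. So $M$ is spanned by those of its words $U$ that contain one point of each pair $\{w,ws\}$. Such a word $U$ and its complement $Y\sm U$ are tight, with active set $K\sm s$, and so are their images under $\phi$.

By Lemma~\ref{lem:tight}(iii), some $h\in V$ vanishes on $Y\sm U$ but not on all of $U$. For $c\in M$, the word $\phi(hc)$ lies in $C(1)Z_k\subseteq Z_{k-1}$ and is contained in $\phi(U)$. By Lemma~\ref{lem:tight}(ii), $hc\in V|_U$.

Now $U$ is orthogonal to $V^{k-1}$. Hence for $c_1,\dots,c_{k-1}\in M$ the product
\[
hc_1\cdots c_{k-1}=(hc_1)\cdots(hc_{k-1})
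\]
has even weight. Thus $h|_Y\in M$. Being a nonzero codeword inside the tight word $U$, it equals $U$. This proves that $M\subseteq V|_Y$.

It follows that $V|_Y\,M^{k-2}\subseteq C(k-1)|_Y=M^\perp$. So $V|_Y$ is orthogonal to $M^{k-1}$, that is, $V|_Y\subseteq M$.
\end{proof}

\begin{proposition}\label{prop:reduce}
$V=C(1)$.
\end{proposition}
\begin{proof}
Call a pair $\{p,q\}\subseteq S$ \emph{good} if all words of $V$ are even on all cosets of $W_{\{p,q\}}$. It suffices to show that every pair is good, for then $V\subseteq Z_2^\perp=C(1)$, and the dimensions agree.

Let $s$ be a node of degree at most $1$. At least $m-1\ge k+1$ nodes, including $s$, are not neighbors of $s$. By Lemma~\ref{lem:local}, every pair of such nodes is good. So we are done if the diagram has an isolated node. Otherwise, as $m\ge5$ and all degrees are at most $3$, there are two leaves with different neighbors $t,t'$. Then every pair except possibly $T=\{t,t'\}$ is good.

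Let $F=F_T$. This space is closed under products, and $FC(j)\subseteq C(j+2)$. Expand a word of $V$ in the basis $E_w$, and let $I$ be maximal among the sets $D(w)$ that occur. By Lemma~\ref{lem:basis}, the word is odd on a coset of $W_I$, so $I$ contains no good pair. Hence $|I|\le1$ or $I=T$, and
\[
V\subseteq C(1)+F.
\]

We first show that $V\cap F\subseteq C(1)$. Let $e\in V\cap F$, and put $H=C(1)\cap(V+F)$, so that $V\subseteq H+F$. Given $g_1,\dots,g_{k-2}\in H$, choose $e_i\in F$ with $g_i+e_i\in V$. The product $e\prod_i(g_i+e_i)$ lies in $V^{k-1}=C(k-1)$. It differs from $e\prod_ig_i$ by an element of $FC(k-3)\subseteq C(k-1)$. Thus $eH^{k-2}\subseteq C(k-1)$, and
\[
eC(k-1)=eV^{k-1}\subseteq eH^{k-1}+FC(k-2)\subseteq C(k).
\]
Multiplying by $C(m-k-1)$ gives $eC(m-2)\subseteq C(m-1)$, so $e\in C(m-2)^\perp=C(1)$.

Since $\dim V=\dim C(1)$, it follows that $V+F=C(1)+F$. So for every $q$-star $R$ with $q\notin T$ there is $e_R\in F$ with $R+e_R\in V$. These words, together with $V\cap F$, span $V$.

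It remains to show that $R+e_R$ is even on each coset $wW_T$. Choose distinct nodes $q_1,\dots,q_{k-2}$ outside $T\cup q$, and let $R_i$ be the $q_i$-star containing $w$. The word
\[
(R+e_R)\prod_{i=1}^{k-2}(R_i+e_{R_i})\in C(k-1)
\]
is even on the rank-$k$ coset $U=wW_{T\cup\{q_1,\dots,q_{k-2}\}}$. Expand the product over $i$. A term without the factor $R_i$ is invariant under right multiplication by $q_i$, so it is even on $U$. The remaining term $(R+e_R)\prod_iR_i$ must then be even on $U$ as well. As $U\cap\bigcap_iR_i=wW_T$, the pair $T$ is good.
\end{proof}

\subsection{The group of the first-order code}
Let $W$ be irreducible of rank at least $3$, and let $p$ be a leaf with neighbor $t$. If $R$ is a $p$-star, then $R\cup Rp$ is the union of the $t$-stars that meet $R$. The twist defined by $h\in F_t$ fixes every $s$-star with $s\ne p$, and it sends $R$ to $R+h\cdot(R\cup Rp)$. So it preserves $C(1)$.

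Leaves are pairwise non-adjacent. Therefore twists commute, and $\Tw(W)\cong\bigoplus_pF_{t(p)}$.

Let $[R]$ be the $\Tw(W)$-orbit of a $p$-star $R$. For a leaf $p$, it consists of the words $R+g$ with $g\in F_{t(p)}$ and $g\subseteq R\cup Rp$. For any other node, $[R]=\{R\}$. We use the same notation in each irreducible factor of a reducible system.

\begin{lemma}\label{lem:tightfirst}
If the diagram has no isolated node, then a tight word of $C(1)$ depends on only one irreducible factor. In a factor of rank $2$ it is a two-element set. In a factor of higher rank it lies in an orbit $[R]$.
\end{lemma}
\begin{proof}
Let $|f|=n_p$ with $p$ essential. By Lemma~\ref{lem:bounds}(i) and \eqref{eq:sigma}, all essential nodes lie in the component of $p$. The case of rank $2$ follows.

In higher rank $\delta_p\ge3$, so by Lemma~\ref{lem:bounds}(iii) we may take $f_p$ to be a star $R$. By Lemma~\ref{lem:bounds}(ii) and \eqref{eq:sigma}, $f\subseteq R\cup Rp\ne W$, and another node $q$ can be essential only if $p$ is a leaf and $q=t(p)$. Hence $f\in[R]$.
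\end{proof}

\begin{proposition}\label{prop:irr}
Let $W$ and $\widetilde W$ be irreducible of rank at least $3$, and let $\phi\colon W\to\widetilde W$ be a bijection carrying $C_W(1)$ onto $C_{\widetilde W}(1)$. Then $\phi$ is the composition of an element of $\Tw(W)$, an isomorphism of Coxeter systems, and a left translation.
\end{proposition}
\begin{proof}
The ranks are equal, because $m$ is the least $j$ with $C(1)^j=\FF^W$. In this proof ``star'' means an $s$-star for some $s\in S$.

Let $f\in[R]$ and $f'\in[R']$ have the same weight, where $R$ is a $p$-star. Note that $n_{t(s)}<n_s$ for every leaf $s$. If $R=R'$, then $f+f'$ is therefore a sum of lighter words. If $R\ne R'$, then $p$ is essential for $f+f'$, so $f+f'$ is not such a sum. By Lemmas \ref{lem:tight} and \ref{lem:tightfirst}, $\phi$ maps orbits onto orbits. It thus induces a bijection $R\mapsto\widetilde R$ between stars, with $\phi[R]=[\widetilde R]$.

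If $R_1,\dots,R_j$ are stars of distinct nodes and $f_i\in[R_i]$, then a single element of $\Tw(W)$ sends every $R_i$ to $f_i$. Consequently, two stars meet if and only if every word in the orbit of one meets every word in the orbit of the other. So $R\mapsto\widetilde R$ preserves the relation of meeting.

Let $R_1,\dots,R_m$ be the stars through a point. The stars $\widetilde R_i$ meet pairwise, so they belong to distinct nodes. One element of $\Tw(\widetilde W)$ sends all $\phi(R_i)$ to $\widetilde R_i$, so the $\widetilde R_i$ have a common point. Hence $R\mapsto\widetilde R$ is an isomorphism of Coxeter complexes. Every such isomorphism is induced by an isomorphism of Coxeter systems followed by a left translation \cite[Ch.~3]{AB08}.

We may therefore assume that $\widetilde W=W$ and that $\phi(R)\in[R]$ for all $R$. Then $\phi$ fixes the stars of all nodes other than leaves, so
\[
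\phi(w)=w\prod_{p\text{ leaf}}p^{h_p(w)}
\]
for some functions $h_p$. A $t(p)$-star $Q$ is divided by the $p$-stars into two halves, which are exchanged by right multiplication by $p$. For a $p$-star $R$ that meets $Q$, the set $\phi(Q\cap R)=Q\cap\phi(R)$ is one of these halves. So $h_p$ is constant on $Q$, and $\phi\in\Tw(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
By Proposition~\ref{prop:reduce} we may take $r=1$.

The irreducible case follows from Proposition~\ref{prop:irr}. The product is semidirect because $W\rtimes\Aut(W,S)$ normalizes $\Tw(W)$ and acts faithfully on the orbits $[R]$, all of which $\Tw(W)$ fixes. In rank $2$, the code $C(1)$ is the even-weight code, whose group is $\Sym(W)$.

Next suppose that there are no isolated nodes. Form a graph on the tight words by joining two of them if they are disjoint. Words of different factors are never joined. The words of one factor form a connected graph, for three reasons:
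\begin{itemize}
\item Distinct $p$-stars are disjoint.
\item For adjacent $p,q$, the stars $W_{S\sm q}$ and $qpW_{S\sm p}$ are disjoint, as one sees by applying $\beta_{\{p,q\}}$.
\item Every tight word misses some star of its factor. A word of $[R]$, for a leaf $p$, misses a $t(p)$-star outside $R\cup Rp$. Two vertices of a polygon with at least six sides miss one of its edges.
\end{itemize}
So an automorphism permutes the first-order codes of the factors. Each of these codes separates the points of its factor, so the automorphism is a product of code equivalences between factors. Equivalent factors have the same rank and order. They are then isomorphic, by Proposition~\ref{prop:irr} in rank at least $3$ and trivially in rank $2$. This gives the group $\prod_iG(W_i)\wr\Sym(e_i)$.

Finally, let $W=W'\times\ZZ_2^a$. The words of $C(1)$ are the functions $f(x)+\ell(y)$ with $f\in C_{W'}(1)$ and $\ell$ linear. Such a word has weight $|W|/2$ whenever $\ell\ne0$, whereas the stars of $W'$ and the constants have other weights. So $C_{W'}(1)$ is the span of the words of weight different from $|W|/2$, and it is invariant. Every automorphism thus has the form
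\[
(x,y)\mapsto\big(\psi(x),\,Ay+h(x)\big),\qquad\psi\in\Aut C_{W'}(1),\ A\in GL(a,2),\ h\in C_{W'}(1)^a .
\]
Conversely, all these maps preserve $C(1)$.
\end{proof}

\section{Code Examples}\label{sec:examples}

For $J\ne J'$, the last number in \eqref{eq:dstar} is at least $\max(|W_J|,|W_{J'}|)$. So in computing $d^*$ one needs only the pairs with $|W_J|=|W_{J'}|=d$. Below, $1\le r\le m-2$.

\subsection{Codes of type $A_m$}
Standard subgroups of rank $m-r$ correspond to compositions of $m+1$ into $r+1$ parts, and the order of the subgroup is the product of the factorials of the parts. If $r\ge\lfloor m/2\rfloor$, then $d^*=3d/2$, by Theorem~\ref{thm:low}(a) and a composition with one part $3$ and $k-2$ parts $2$.

Otherwise write $m+1=(r+1)a+b$ with $0\le b\le r$. Then $d^*/d$ is the least of the applicable ratios
\[
\frac{a+2}{a+1}\ \ (b\ge2),\qquad\frac{a+1}{a}\ \ (b<r),\qquad\frac{a+2}{a}\ \ (b\ge1),\qquad\frac{2a}{a+1}\ \ (b\ge1).
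\]
The first three come from moving one unit between two parts of a balanced composition. They include the second smallest order, because any unbalanced composition can be balanced by such moves, each of which lowers the order. The last ratio comes from two distinct balanced compositions. Their common refinement cuts a part of size $a+1$, so it has index at least $a+1$. Equality holds when two adjacent parts $a$ and $a+1$ are exchanged.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
\hline
$r$ & $m=3$ & $m=4$ & $m=5$ & $m=6$\\ \hline
1 & $4,\ 6$ & $12,\ 16$ & $36,\ 48$ & $144,\ 216$\\
2 & & $4,\ 6$ & $8,\ 12$ & $24,\ 32$\\
3 & & & $4,\ 6$ & $8,\ 12$\\
4 & & & & $4,\ 6$\\ \hline
\end{tabular}
\medskip
\caption{The two smallest nonzero weights of $C_{A_m}(r)$.}
\end{table}

For $m=2r+2$ we get $d^*=4d/3=2^{r+3}$, while every box of rank $k=r+2$ has weight divisible by $3$. So the constant in Theorem~\ref{thm:low}(b) is optimal for every order $r\ge1$. RM codes show that the constant in part (a) is optimal.

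Theorem~\ref{thm:aut} gives
\[
|\Aut C_{A_m}(r)|=2^{m(m+1)+1}(m+1)!\,.
\]
For $m=3$ this is $3\cdot2^{16}$, the value computed in \cite{CB25}.

\subsection{Codes of type $I_2(n)^\mu$}
Let $n\ge3$ and $\mu\ge2$. Evaluating \eqref{eq:dstar} gives
\[
\frac{d^*}{d}=\begin{cases}2-2/n,&r=1,\\ \min(3/2,\,2-2/n),&2\le r<\mu,\\ 3/2,&\mu\le r\le2\mu-2.\end{cases}
\]
The automorphism group is $\Sym(2n)\wr\Sym(\mu)$.

\section{Concluding Remarks}

\subsection{Local testability}
Coble and Barg asked whether the RM test, which checks a random dual word of minimum weight, extends to Coxeter codes. In general it does not. By Lemma~\ref{lem:tight}(i), a standard coset of rank $r+1$ is not a sum of lighter words of $C(r)^\perp$. If two standard subgroups of this rank have different orders, then the dual words of minimum weight span a proper subcode, and some non-codewords pass every check. This happens for type $A_m$ whenever $1\le r\le m-2$.

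\subsection{Double transitivity}
For $1\le r\le m-2$, the group in Theorem~\ref{thm:aut} is doubly transitive only for RM codes. In the other cases it preserves the cosets of $\ZZ_2^a$ (if $a>0$), the product structure (if $a=0$ and $W$ is reducible), or the cosets of the subgroup generated by the leaves (if $W$ is irreducible).

\subsection{Weights up to $2d$}
Kasami and Tokura \cite{KT70} described all RM codewords of weight less than $2d$. For $k\le\alpha$, their list applies to Coxeter codes through the embedding in the proof of Theorem~\ref{thm:low}(a). For $k>\alpha$, we have not classified the words of weight between $4d/3$ and $2d$. Sums of two boxes will not suffice. In $C_{I_2(3)^\mu}(1)$, a sum of $j$ boxes coming from different factors has weight $\frac32(1-3^{-j})d$, and for $j\ge3$ it depends on too many factors to be a sum of two boxes.

\end{document}
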